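\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CW}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf n}
\newcommand{\su}{\bar{\mathsf n}}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Self-intersections of random closed geodesics]{Self-intersections of random closed geodesics: the case of surfaces with cusps}
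\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trin showed that a finite area hyperbolic surface carries a sequence of random geodesics with $i(\gamma,\gamma)\sim\ell(\gamma)^2/\pi^2|\chi|$, and asked which proportion of such sequences behave in this way. For a surface with cusps, we determine the distribution of $i(\gamma,\gamma)$ over all closed geodesics of length at most $L$. It has a second term of order $L\log L$, Gaussian fluctuations of order $L\sqrt{\log L}$ and a heavy upper tail, which we compute up to the maximal scale $e^{L/2}$. This yields the exact proportion of exceptional geodesics and a zero-one law answering Trin's question.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete orientable hyperbolic surface of finite area, and put
\[
\kappa=\frac1{\pi^2|\chi(X)|}.
\]
Closed geodesics $\gamma_n$ form a \emph{sequence of random geodesics} if the probability measures they define on $T^1X$ converge weak-$*$ to the normalized Liouville measure. When $X$ is closed, the continuity of Bonahon's intersection form \cite{Bon} forces every such sequence to satisfy
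\begin{equation}\label{LLN}
\lim_{n\to\infty}\frac{i(\gamma_n,\gamma_n)}{\ell(\gamma_n)^2}=\kappa .
\end{equation}
Here $i(\gamma,\gamma)$ counts ordered pairs of crossing branches, so it is twice the number of double points. If $X$ has cusps, one deep excursion is enough to destroy \eqref{LLN}. In the course of her proof of Thurston's compactification, Trin got around this by cutting off the deep excursions.

\begin{theo*}[{Trin \cite[Thm.~1.1]{Trin}}]
On every $X$, some sequence of random geodesics satisfies \eqref{LLN}.
\end{theo*}

She then asked which proportion of the sequences of random geodesics satisfy \eqref{LLN}, the model being that $\gamma_n$ is drawn at random among the geodesics of length at most $n$ \cite[\S3.1]{Trin}.

Let us recall what is known. Write $\CG_L$ for the set of primitive oriented closed geodesics of length at most $L$, and $\BP_L$ for the uniform probability on it. For closed surfaces, Lalley proved that $i(\gamma,\gamma)/L^2\to\kappa$ in probability \cite{Lal1}, and that $(i(\gamma,\gamma)-\kappa L^2)/L$ has a limit law, which is a limit of Gaussian quadratic forms \cite{Lal2}. Sampling by word length leads to a different problem, treated by Chas and Lalley \cite{CL}. For surfaces with cusps, Torkaman \cite{Tor} proved \eqref{LLN} for the multicurves $\sum_{\gamma\in\CG_L}\gamma$. That sum is dominated by crossings of distinct geodesics, so it does not control the individual numbers $i(\gamma,\gamma)$.

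Our goal is to find the distribution of these numbers. From now on $X$ has $p\geq1$ cusps. Let $\bPhi(z)=(2\pi)^{-1/2}\int_z^\infty e^{-s^2/2}ds$ and
\[
\mu_L=\kappa L^2+2p\kappa L\log L,\qquad
\sigma_L=4\kappa L\sqrt{p\log L},\qquad
\Psi_L(t)=\bPhi\Big(\frac t{\sigma_L}\Big)+\frac{2p\kappa L}{\sigma_L+|t|}.
\]

\begin{theo}\label{Main}
Let $\eps(L)>0$ tend to $0$. As $L\to\infty$, uniformly over all real $t\leq\eps(L)e^{L/2}$,
\[
\BP_L\big(i(\gamma,\gamma)>\mu_L+t\big)\sim\Psi_L(t).
\]
\end{theo}

The range of $t$ is optimal, since $i(\gamma,\gamma)=O(e^{L/2})$ on $\CG_L$; see \eqref{maxint}. Here are three consequences.

\begin{coro}\label{Cor1}
As $L\to\infty$:
\begin{enumerate}
\item under $\BP_L$, the law of $(i(\gamma,\gamma)-\mu_L)/\sigma_L$ tends to the standard Gaussian law;
\item for every $\eps>0$, $\displaystyle \BP_L\Big(\Big|\frac{i(\gamma,\gamma)}{\ell(\gamma)^2}-\kappa\Big|>\eps\Big)\sim\frac{2p\kappa}{\eps L}$;
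\item the average of $i(\gamma,\gamma)$ over $\CG_L$ is asymptotic to $(p+1)\kappa L^2$.
\end{enumerate}
\end{coro}

Thus cusps change both the size of the fluctuations and their law, and the average self-intersection number is $p+1$ times the typical one. We can also answer Trin's question.

\begin{coro}\label{Cor2}
Let $L_n$ be lengths with $\sum L_n^{-A}<\infty$ for some $A>0$, and draw the $\gamma_n$ independently with laws $\BP_{L_n}$. Almost surely $(\gamma_n)$ is a sequence of random geodesics. Moreover:
\begin{enumerate}
\item if $\sum1/L_n<\infty$, then \eqref{LLN} holds almost surely;
\item if $\sum1/L_n=\infty$, then almost surely every element of $[\kappa,\infty]$ is a limit point of $i(\gamma_n,\gamma_n)/\ell(\gamma_n)^2$.
\end{enumerate}
\end{coro}

So for $L_n=n^2$ almost every sequence has the property in Trin's theorem, with no cutting needed, while for $L_n=n$ almost none has it. Our estimates depend on $X$. We do not address the uniformity over Teichm\"uller space obtained in \cite[Thm.~3.5]{Trin}.

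Let us sketch the proof. For a geodesic segment of length $T$, let $N_j(x)$ be the number of excursions that wind more than about $x$ times around the $j$-th cusp. In Section~3 we show that, up to an error of order $T$, the self-intersection number is
\[
\kappa T^2+2\sum_j\int\big(N_j(x)-\kappa T/x\big)^2\,dx .
\]
Each of the roughly $\log T$ scales between $1$ and $T$ contributes an amount of order $T$, and distant scales are almost independent. This produces the term $T\log T$ and the Gaussian law. The heavy tail comes from the single largest excursion. In Section~4 we pass from segments to closed geodesics.

Several ideas are borrowed. Viewing the self-intersection number as a degenerate $U$-statistic is due to Lalley \cite{Lal2}, and we bound such statistics in the manner of Yoshihara \cite{Yos}. Cumulants are combined with exponential mixing as in Bj\"orklund--Gorodnik \cite{BG}, and the passage from mixing to closed orbits goes back to Margulis \cite{Mar}. The control of intersections in a cusp by winding numbers appears in \cite{Trin,Tor}, and \cite{Tor} contains an upper bound in the spirit of Lemma~\ref{Count}. The shape of $\Psi_L$ is familiar from sums of independent heavy-tailed variables \cite{Nag}.

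\section{Preliminaries}

Constants may depend on $X$ and on the parameters declared fixed. The letters $C,c$ denote positive constants which can change from line to line.

\subsection{Notation and quoted results}
Write $X=\Gamma\backslash\BH^2$ and $M=T^1X=\Gamma\backslash G$, with $G=\PSL_2(\BR)$. Normalize Haar measure so that it induces the Liouville probability measure $m$ on $M$. Put
\[
\sa(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
\sn(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad
\su(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]
The geodesic flow is $\varphi_tv=v\sa(t)$, and
\begin{equation}\label{comm}
\sn(r)\sa(t)=\sa(t)\sn(re^{-t}),\qquad \su(w)\sa(t)=\sa(t)\su(we^t).
\end{equation}
We use a left-invariant Riemannian metric $d$ on $G$ for which $G\to\BH^2$ is $1$-Lipschitz. We will rely on four published results.

\smallskip
\noindent\textbf{(A)} \emph{Prime geodesic theorem} \cite[Chap.~10]{Iwa}: $|\CG_L|\sim e^L/L$.

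\smallskip
\noindent\textbf{(B)} \emph{Double cosets} \cite{Good}. Suppose that $z\mapsto z+1$ generates the stabilizer $\Gamma_\infty$ of a cusp. The number of double cosets $\Gamma_\infty\omega\Gamma_\infty$ whose lower left entry lies in $(0,Q]$ is asymptotic to $Q^2/(\pi\operatorname{area}X)=\kappa Q^2/2$.

\smallskip
\noindent\textbf{(C)} \emph{Exponential mixing} \cite{Moo,Rat}. There is an $L^2$-Sobolev norm $\mathcal S$ of some order $l_0$ such that, for smooth $F,F'$ on $M$,
\[
\Big|\int F\cdot F'\circ\varphi_t\,dm-\int F\,dm\int F'dm\Big|\leq Ce^{-c|t|}\mathcal S(F)\mathcal S(F').
\]

\smallskip
\noindent\textbf{(D)} \emph{The Rudzkis--Saulis--Statulevi\v cius lemma}, see \cite[Thm.~2.2]{DJS}. Let $\xi$ have mean $0$ and variance $1$. Let $s\geq2$ be even with $s\leq2\Lambda^2$, and suppose that the cumulants satisfy $|\cum_k(\xi)|\leq(k-2)!/\Lambda^{k-2}$ for $3\leq k\leq s+2$. Then, with absolute constants and for $0\leq z\leq\sqrt s/10$,
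\[
\BP(\xi\geq z)=\bPhi(z)\,e^{O(z^3/\Lambda)}\big(1+O((1+z)/\sqrt s)\big).
\]

\subsection{Cusp neighborhoods and intersection number}
As in \cite{Trin}, $X^k$ is the complement of the open horoballs of area $1/k$ around the cusps. The horoballs of area $2$ are embedded and disjoint \cite[Thm.~4.4.6]{Bus}. So distinct lifts of horoballs of area at most $1$ are at distance at least $\log4>1$. In particular, a closed geodesic of length at least $1$ spends time at least $1$ in $X^1$.

Fix $h=e^6$ and call $X^h$ the \emph{core}. An \emph{excursion} is a maximal arc of a geodesic outside the core. Normalize its cusp so that the stabilizer is generated by $z\mapsto z+1$ and the horoball lifts to $\{\Im z>h\}$. The excursion then lifts to an arc of a half circle. We call the Euclidean diameter $D$ of that circle the \emph{width} of the excursion. We have $D>D_0:=2h$, and the excursion has length $2\arccosh(D/D_0)$.

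For $x\geq D_0$, let $f_{j,x}$ be the indicator function of the set of $v\in M$ whose trajectory starts an excursion of width $>x$ in the $j$-th cusp at some time in $[0,1)$. At most one excursion starts during $[0,1)$.

In terms of the endpoints $\xi,\eta$ of a geodesic and of arc length $t$ along it,
\begin{equation}\label{Liou}
dm=\frac\kappa2\,\frac{d\xi\,d\eta\,dt}{(\xi-\eta)^2}.
\end{equation}
This gives Crofton's formula: a geodesic arc of length $l$ is crossed on average $\kappa l$ times by the trajectory of $v$ during $[0,1)$.

\begin{lemm}\label{Returns}
For $x,x'\geq D_0$ and every integer $R\geq1$,
\[
\int f_{j,x}\,dm=\frac\kappa x,\qquad
\sum_{a=1}^R\int f_{j,x}\cdot f_{j',x'}\circ\varphi_a\,dm=O\Big(\frac R{xx'}\Big).
\]
\end{lemm}

\begin{proof}
For the first formula, integrate \eqref{Liou} over $\xi\in[0,1)$, $|\xi-\eta|>x$ and $t\in[0,1)$.

For the second, let $B=\{\Im z>h\}$ lift the $j$-th horoball. The later excursion takes place in a lift $B'\neq B$ of the $j'$-th horoball, at distance at most $R+1$ from $B$. So $B'$ is a disc tangent to $\BR$ at a point $z$, of diameter $\delta\in[he^{-R-1},h]$. The width of the geodesic $(\xi,\eta)$ in $B'$ is $h\delta\,|(\xi-z)^{-1}-(\eta-z)^{-1}|$. If it exceeds $x'$, then $\xi$ or $\eta$ is within $2h\delta/x'$ of $z$. The pairs with this property and with $|\xi-\eta|>x$ have measure $O(\delta/xx')$.

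The discs are disjoint, so modulo $\BZ$ only $O(1/\delta)$ of them have diameter in $[\delta/e,\delta]$. Each such range of diameters contributes $O(1/xx')$, and there are $O(R)$ ranges.
\end{proof}

\begin{lemm}\label{Cross}
Two excursions of widths $D,D'$ in the same cusp, distinct or not, cross $2\min(D,D')+O(1)$ times.
\end{lemm}

\begin{proof}
Say $D'\leq D$, and let the half circles have endpoints $(a,a+D)$ and $(b,b+D')$. The first one crosses the translate of the second by $n\in\BZ$ exactly when $b+n$ lies in $(a-D',a)\cup(a+D-D',a+D)$. This gives $2D'+O(1)$ values of $n$. If the crossing has height at most $h$, then an endpoint of one half circle is within $2h$ of an endpoint of the other. This happens for $O(1)$ values of $n$.
\end{proof}

For geodesic segments $\alpha,\beta\subset\BH^2$, let $I(\alpha,\beta)$ be the number of $\omega\in\Gamma$ such that $\omega\beta$ crosses $\alpha$ transversely. It is the number of crossings of their projections to $X$.

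\begin{lemm}\label{Compare}
Suppose that $\alpha,\beta$ have length $O(T)$ with $T\geq1$, that their corresponding endpoints are at distance $O(1)$, and that these endpoints project to the core. Then $I(\alpha,\alpha)=I(\beta,\beta)+O(T)$.
\end{lemm}

\begin{proof}
Let $P$ be the convex hull of $\alpha\cup\beta$, and let $c_1,c_2$ be the two short segments joining corresponding endpoints. A segment which has no endpoint in $P$ and misses $c_1\cup c_2$ crosses $\alpha$ if and only if it crosses $\beta$. Indeed, both mean that it meets $P$ and that its line separates $c_1$ from $c_2$.

Let $\eta$ be $\alpha$ or $\beta$. If $\omega\eta$ has an endpoint in $P$ or meets $c_1\cup c_2$, then $\omega^{\pm1}$ sends one of the four endpoints into a bounded neighborhood of $\alpha$. Orbits of points of the core are uniformly discrete, so this happens for $O(T)$ elements $\omega$. Hence $I(\alpha,\eta)=I(\beta,\eta)+O(T)$, and we conclude by the symmetry of $I$.
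\end{proof}

\subsection{Multiple mixing}
For a bounded Borel function $f$ on $M$, put
\[
\|f\|_*=\|f\|_\infty+\sup_{g\neq1}\frac{\|f(\cdot\,g)-f\|_{L^1}}{d(g,1)}.
\]
This is finite for bounded Lipschitz functions. Also $\|f_{j,x}\|_*=O(1)$ uniformly in $x$. Indeed, $f_{j,x}$ is the indicator of a flow box over the inward vectors on the horocycle whose angle with the normal lies in an interval. The $\eps$-neighborhood of the boundary of this box has measure $O(\eps)$, whatever the interval.

\begin{lemm}\label{Mixing}
For $t_1\leq\dots\leq t_k$ and $1\leq i<k$,
\[
\Big|\int\prod_{l\leq k}f_l\circ\varphi_{t_l}-\int\prod_{l\leq i}f_l\circ\varphi_{t_l}\int\prod_{l>i}f_l\circ\varphi_{t_l}\Big|\leq Ck\,e^{-c(t_{i+1}-t_i)}\prod_l\|f_l\|_* ,
\]
where $C,c$ depend only on $X$.
\end{lemm}

\begin{proof}
Assume $\|f_l\|_*\leq1$. Put $s=t_{i+1}-t_i$, $F=\prod_{l\leq i}f_l\circ\varphi_{t_l-t_i}$ and $F'=\prod_{l>i}f_l\circ\varphi_{t_l-t_{i+1}}$. Let $\delta\leq 1$ and $|r|,|\tau|,|w|\leq\delta$. By \eqref{comm}, right translation by $\sa(\tau)\su(w)$ changes $F$ by $O(k\delta)$ in $L^1$. Likewise, right translation by $\sa(\tau)\sn(r)$ changes $F'$ by $O(k\delta)$.

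Let $F_\delta(v)$ and $F'_\delta(v)$ be the averages of $F(v\sn(r)\sa(\tau)\su(w))$ and $F'(v\su(w)\sa(\tau)\sn(r))$ against a smooth bump of scale $\delta$ in $(r,\tau,w)$. These functions have the same integrals as $F$ and $F'$. They are $O(1/\delta)$-Lipschitz, with Sobolev norms $O(\delta^{-l_0})$. By invariance of $m$ and \eqref{comm},
\begin{align*}
\langle F(\cdot\,\sn(r)),F'\circ\varphi_s\rangle&=\langle F,F'(\cdot\,\sn(-re^{-s}))\circ\varphi_s\rangle=\langle F,F'\circ\varphi_s\rangle+O(k\delta),\\
\langle F_\delta,F'(\cdot\,\su(w))\circ\varphi_s\rangle&=\langle F_\delta(\cdot\,\su(-we^{-s})),F'\circ\varphi_s\rangle=\langle F_\delta,F'\circ\varphi_s\rangle+O(e^{-s}).
\end{align*}
Averaging gives $\langle F,F'\circ\varphi_s\rangle=\langle F_\delta,F'_\delta\circ\varphi_s\rangle+O(k\delta+e^{-s})$. Now apply (C) with $\delta$ a small power of $e^{-s}$.
\end{proof}

Recall that the joint cumulant of $k$ random variables is a sum, over the partitions of $\{1,\dots,k\}$, of products of moments. The absolute values of the coefficients add up to at most $k^k$. The cumulant vanishes if the variables split into two independent groups. Splitting at the largest gap between the times, we get for $k\geq2$ and $\|f_l\|_*=O(1)$
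\begin{equation}\label{cumdecay}
|\cum(f_1\circ\varphi_{t_1},\dots,f_k\circ\varphi_{t_k})|\leq k^{Ck}\exp\big(-c\operatorname{diam}\{t_l\}/k\big).
\end{equation}
In particular, for a fixed bounded Lipschitz $f$, every cumulant of $\sum_{0\leq a<T}f\circ\varphi_a$ is $O(T)$. Its centered moment of even order $q$ is therefore $O(T^{q/2})$. So for all fixed $\eps,A>0$,
\begin{equation}\label{Birk}
m\Big(\Big|\frac1T\sum_{0\leq a<T}f\circ\varphi_a-\int f\,dm\Big|>\eps\Big)=O(T^{-A}).
\end{equation}

\section{Self-intersections of random segments}

In this section $T$ is a large integer and $\lambda=\log T$. Let $I_T(v)$ be the number of ordered pairs of times in $[0,T)$ at which the trajectory of $v$ crosses itself transversely. Put
\[
N_j(x)=\sum_{0\leq a<T}f_{j,x}\circ\varphi_a,\qquad N(x)=\sum_jN_j(x).
\]
Let $D^*$ be the largest width of an excursion starting during $[0,T)$, with $D^*=D_0$ if there is none. By Lemma~\ref{Returns},
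\begin{equation}\label{twomom}
\int N(x)\,dm=\frac{p\kappa T}x,\qquad \int N(x)(N(x)-1)\,dm=O\Big(\frac{T^2}{x^2}\Big).
\end{equation}

\subsection{Splitting the intersection number}
Let $s(u)$ be the first time $t\geq0$ at which $\varphi_tu$ is based in the core. The \emph{piece} of $u$ is the part of its trajectory with times in $[s(u),1+s(\varphi_1u))$. In words, we take the unit segment, drop any excursion already in progress at time $0$, and complete the one that starts during $[0,1)$, if there is one.

Let $\len(u)$ be the length of the piece, and let $H(u,v)$ be the number of transverse crossings of the pieces of $u$ and $v$. Let $D_j(u)$ be the width of the excursion in the $j$-th cusp starting during $[0,1)$, or $D_0$ if there is none. Put
\[
H_\infty(u,v)=2\sum_j\big(\min(D_j(u),D_j(v))-D_0\big)=2\sum_j\int_{D_0}^\infty f_{j,x}(u)f_{j,x}(v)\,dx
\]
and $K=H-H_\infty$. We set $K=0$ when one of the two pieces is infinite. For any kernel $F$ write
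\[
F^\circ(u,v)=F(u,v)-\int F(u,\cdot)\,dm-\int F(\cdot,v)\,dm+\iint F\,dm\,dm .
\]
This kernel is \emph{degenerate}: its integral in either variable is zero. Finally define
\begin{gather*}
V_T(v)=\sum_{0\leq a,b<T}K^\circ(\varphi_av,\varphi_bv),\\
\Delta_T=V_T+2\sum_j\int_{D_0}^\infty\Big(N_j(x)-\frac{\kappa T}x\Big)^2dx-2p\kappa T\lambda .
\end{gather*}

\begin{lemm}\label{Identity}
If $v$ and $\varphi_Tv$ are based in the core, then $I_T(v)=\mu_T+\Delta_T(v)$.
\end{lemm}

\begin{proof}
Fix a compact geodesic arc. Its number of crossings with the piece of $w$ differs from its number of crossings with the unit segment of $w$ by $b(\varphi_1w)-b(w)$, where $b(w)$ counts the crossings during $[0,s(w))$. The function $b$ is bounded, so Crofton's formula gives $\int H(u,\cdot)\,dm=\kappa\len(u)$. Similarly $\int\len dm=1$, because $s$ is integrable. Hence
\[
H^\circ(u,v)=H(u,v)-\kappa\len(u)-\kappa\len(v)+\kappa .
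\]
Under our hypothesis the pieces of $v,\dots,\varphi_{T-1}v$ tile $[0,T)$. So $\sum_{a,b}H^\circ(\varphi_av,\varphi_bv)=I_T(v)-\kappa T^2$. It remains to note that $H^\circ=K^\circ+H_\infty^\circ$ and
\[
H_\infty^\circ(u,v)=2\sum_j\int_{D_0}^\infty\Big(f_{j,x}(u)-\frac\kappa x\Big)\Big(f_{j,x}(v)-\frac\kappa x\Big)dx.\qedhere
\]
\end{proof}

\begin{lemm}\label{Regular}
The kernel $K$ is bounded and compactly supported. There is $\alpha>0$ such that, for small $\eps$ and for $(u,v)$ outside a set of measure $O(\eps^\alpha)$, the oscillation of $K$ on $B(u,\eps)\times B(v,\eps)$ is $O(\eps^\alpha)$.
\end{lemm}

\begin{proof}
The piece of $u$ is empty unless $u$ is based within distance $1$ of the core. Crossings in the core are crossings of unit segments in a compact set, so their number is bounded. The other crossings number $H_\infty+O(1)$, by Lemma~\ref{Cross}. This proves the first claim.

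Let $U_\delta$ be the set of $u$ such that
\begin{itemize}
\item $u$ and $\varphi_1u$ are based at distance $>\delta$ from the boundary of the core, and
\item every excursion meeting the time interval $[0,1]$ has width $<1/\delta$.
\end{itemize}
By Lemma~\ref{Returns}, $m(M\setminus U_\delta)=O(\delta\log(1/\delta))$. Pieces of vectors of $U_\delta$ have length $O(\log(1/\delta))$.

A vector at height $y>h$ making an angle $\theta$ with the upward vertical lies on an excursion of width $D=2y/|\sin\theta|$. It leaves the horoball after time $\log\cot(|\theta|/2)+\arccosh(D/D_0)$. If the vector is $u$ or $\varphi_1u$ with $u\in U_\delta$, then $D_0e^\delta\leq D<1/\delta$, so these functions have derivatives bounded by a power of $1/\delta$. If instead $u$ and $\varphi_1u$ are both based in the core, the piece is the unit segment. In that case $D_j(u)$ is the maximum of $D_0$ and twice the greatest height of this segment in the $j$-th cusp, which is Lipschitz.

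Hence there is a constant $B$ with the following property. When $u\in U_\delta$ moves by at most $\delta^B$, each $D_j(u)$ changes by at most $\delta$. Moreover, either the piece stays empty, or its endpoints move by at most $\delta$ in $\BH^2$, and then so does the whole piece.

When two segments move continuously, their number of crossings can only change at a moment when an endpoint of one lies on the other. So $H$ is constant on $B(u,\delta^B)\times B(v,\delta^B)$, provided that $u,v\in U_\delta$ and no endpoint of either piece is within $3\delta$ of the other piece.

Given $z\in X$, a trajectory passing within $3\delta$ of $z$ spends time at least $\delta$ in a ball of area $O(\delta^2)$. By invariance of $m$, the $u\in U_\delta$ whose piece does so have measure $O(\delta\log(1/\delta))$. The lemma follows, with $\eps=\delta^B$ and $\alpha=1/2B$.
\end{proof}

\begin{prop}\label{Bounded}
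We have $\|V_T\|_{L^2}=O(T)$.
\end{prop}

\begin{proof}
Take a partition of unity $(e_i)$ subordinate to balls $B_i$ of radius $\eps$ and centers $u_i$. Choose it so that $O(\eps^{-3})$ balls meet a fixed large compact set, and the corresponding $e_i$ are $O(1/\eps)$-Lipschitz. Then everywhere
\[
\Big|K-\sum K(u_i,u_l)\,e_i\otimes e_l\Big|\leq\sum\operatorname{osc}_{B_i\times B_l}(K)\,e_i\otimes e_l ,
\]
and the right side has integral $O(\eps^\alpha)$ by Lemma~\ref{Regular}.

Take $\eps=e^{-n/\alpha}$ and apply the operation $\circ$. We obtain uniformly bounded kernels $K_n$ and $E_n$ for $n\geq0$, where $K_0=0$, each $K_n$ is degenerate, and
\[
|K^\circ-K_n|\leq E_n,\qquad \iint E_n=O(e^{-n}).
\]
Both $K_n$ and $E_n$ are finite sums $\sum f_i\otimes f_i'$ with $\sum\|f_i\|_*\|f'_i\|_*=O(e^{Bn})$, for some constant $B$. By Lemma~\ref{Mixing} there is $C_1$ such that
\begin{equation}\label{En}
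\int E_n(v,\varphi_sv)\,dm=O(e^{-n})\qquad\text{for }|s|\geq C_1n .
\end{equation}

In the term $(a,b)$ of $V_T$, replace $K^\circ$ by $K_n$ with $n=\lfloor|a-b|/C_1\rfloor$. By \eqref{En} this costs $O(e^{-n/2})$ in $L^2$, hence $O(T)$ in total. What remains is $\sum_{n\geq1}W_n$, where
\[
W_n(v)=\sum_{|a-b|\geq C_1n}(K_n-K_{n-1})(\varphi_av,\varphi_bv).
\]
Expand $\int W_n^2\,dm$ as a sum over quadruples of times. Each term is $O(e^{-n})$ by \eqref{En}. Order its four times as $t_1\leq\dots\leq t_4$ and let $s=\max(t_2-t_1,t_4-t_3)$. Lemma~\ref{Mixing} lets us integrate separately the variable at time $t_1$ or $t_4$, and that integral is zero by degeneracy. So the term is also $O(e^{2Bn-cs})$.

There are $O(T^2(s+1))$ quadruples with a given $s$. Therefore $\int W_n^2\,dm=O(T^2n^2e^{-n})$, and $\sum_n\|W_n\|_{L^2}=O(T)$.
\end{proof}

\subsection{Counting excursions}
The counts $N_j(x)$ have nearly the cumulants of a Poisson process.

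\begin{lemm}\label{Cumul}
Let $k\geq2$ and $x_1,\dots,x_k\geq D_0$, with maximum $x$ and minimum $x'$. Then
\[
\Big|\cum\big(N_{j_1}(x_1),\dots,N_{j_k}(x_k)\big)-\frac{\kappa T}x\one_{j_1=\dots=j_k}\Big|\leq\frac{T}{xx'}(k\log x)^{Ck},
\]
where $C$ depends only on $X$.
\end{lemm}

\begin{proof}
Expand the cumulant as a sum over $k$-tuples of times, and let $R=\lceil C_2k\log x\rceil$. If $C_2$ is large, \eqref{cumdecay} shows that the tuples of diameter $>R$ contribute at most $Tk^{Ck}/x^2$.

There are at most $Tk(R+1)^{k-1}$ other tuples. For each of them, write the cumulant as a sum over partitions. A partition with at least two blocks gives a product of moments which is $O(1/xx')$. The partition with one block gives $O(R/xx')$ if the times are not all equal, by Lemma~\ref{Returns}. If they are all equal it gives exactly $(\kappa/x)\one_{j_1=\dots=j_k}$, and there are $T$ such tuples.
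\end{proof}

In particular, for fixed even $q$ and all $x\geq D_0$,
\begin{equation}\label{moments}
\int\big(N_j(x)-\kappa T/x\big)^qdm=O\big((T/x)^{q/2}+T/x\big).
\end{equation}
We now isolate the scales responsible for the Gaussian law. Put
\[
x_0=\exp(\lambda^{1/3}),\qquad Z_j(x)=\frac{N_j(x)-\kappa T/x}{\sqrt{\kappa T/x}},\qquad
Y=\frac{2\kappa T}{\sigma_T}\sum_j\int_{x_0}^{T/x_0}\big(Z_j(x)^2-1\big)\frac{dx}x .
\]
Fix bounded non-negative Lipschitz functions $f,f'$ with positive integrals, for instance $f=f'=1$. Let $\nu$ be the probability measure proportional to $f\cdot(f'\circ\varphi_T)\,m$. Its density is bounded uniformly for large $T$.

\begin{lemm}\label{Gauss}
As $T\to\infty$:
\begin{enumerate}
\item every moment of $Y$ is bounded;
\item $\nu(Y>z)\sim\bPhi(z)$ uniformly for $z\leq C\lambda^{1/20}$, for any fixed $C$;
\item $\int N(x)Y^4\,dm=O(T/x)$ for $T\leq x\leq T^2$;
\item $\nu(D^*>x)\sim p\kappa T/x$ if $x\leq T^2$ and $x/T\to\infty$.
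\end{enumerate}
\end{lemm}

\begin{proof}
We only consider moments and cumulants of order $k\leq3\lambda^{1/4}$. For these, $\lambda^{O(k)}=x_0^{o(1)}$. Call a quantity \emph{negligible} if it is at most $x_0^{-1/2+o(1)}$ in absolute value.

Let $G_j(x)$ be the centered Gaussian field in which $G_j(x)$ and $G_{j'}(x')$ have covariance $\one_{j=j'}\sqrt{x'/x}$ for $x'\leq x$. By Lemma~\ref{Cumul}, for arguments in $[x_0,T/x_0]$, the covariances of $Z$ and $G$ differ negligibly. The cumulants of $Z$ of order $k\geq3$ are at most $C^k(T/x)^{1-k/2}\leq C^kx_0^{-1/2}$, where $x$ is the largest argument. So the mixed moments of $Z$ under $m$ differ negligibly from those of $G$.

The same holds under $\nu$. Let $R=\lceil\lambda^2\rceil$, and remove from the centered sum defining $Z_j(x)$ its first and last $R$ terms. This changes $Z_j(x)$ by $O(Rx_0^{-1/2})$ pointwise. By H\"older's inequality it changes the mixed moments negligibly, under both $m$ and $\nu$. For the shortened sums, Lemma~\ref{Mixing} separates the factors $f$ and $f'\circ\varphi_T$ with a total error at most $(CT)^ke^{-cR}$, which is negligible.

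Define $Y_G$ like $Y$, with $G$ in place of $Z$. Integrating the mixed moments, we see that up to order $\lambda^{1/4}+2$ the moments of $Y$ under $\nu$ differ negligibly from those of $Y_G$. Hence so do the cumulants. Now $Y_G$ is centered, $2\kappa T/\sigma_T=1/(2\sqrt{p\lambda})$, and Wick's formula gives for $k\geq2$
\[
\cum_k(Y_G)=\frac{p\,2^{k-1}(k-1)!}{(2\sqrt{p\lambda})^k}\int_{[\lambda^{1/3},\,\lambda-\lambda^{1/3}]^k}\ \prod_{l\in\BZ/k\BZ}e^{-|s_l-s_{l+1}|/2}\,ds .
\]
So $Y_G$ has variance $1+O(\lambda^{-2/3})$. Also, the integral is at most $4^{k-1}\lambda$, so $|\cum_k(Y_G)|\leq(k-2)!\,(C/\sqrt\lambda)^{k-2}$ for $k\geq3$. This proves (1).

After standardization, $\pm Y$ satisfies the hypotheses of (D) under $\nu$, with $\Lambda=c\sqrt\lambda$ and $s\sim\lambda^{1/4}$. For $|z|\leq C\lambda^{1/20}$ the standardization and the error terms of (D) only produce factors $1+o(1)$. This gives (2) in that range, and for more negative $z$ it follows by monotonicity.

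For (3), Lemma~\ref{Cumul} shows that a joint cumulant of $N_j(x)$ with a bounded positive number of the $Z$'s is $O(x_0^{-1/2}T/x)$. Expanding moments in cumulants, we get
\[
\int N(x)Y^4dm=\frac{p\kappa T}x\Big(\int Y^4dm+o(1)\Big).
\]

For (4), apply Lemma~\ref{Mixing} to the terms of $N(x)$ other than the first and last $R$. This gives $\int N(x)\,d\nu\sim p\kappa T/x$. We conclude with \eqref{twomom}, since $N-N(N-1)\leq\one_{N\geq1}\leq N$.
\end{proof}

\subsection{The distribution of $\Delta_T$}

\begin{prop}\label{Decomp}
For $t\geq T\lambda^{2/5}$,
\[
m\big(|\Delta_T-\sigma_TY-2D^*|>t\big)=O\big((T/t)^{5/3}\big).
\]
\end{prop}

\begin{proof}
Let $y=T(t/T)^{5/6}$, so that $y\geq T\lambda^{1/3}$. By definition,
\[
\Delta_T-\sigma_TY=V_T-4p\kappa T\lambda^{1/3}+2\sum_j\Big(\int_{D_0}^{x_0}+\int_{T/x_0}^y+\int_y^\infty\Big)\Big(N_j(x)-\frac{\kappa T}x\Big)^2dx .
\]
By Proposition~\ref{Bounded}, $m(|V_T|>t/2)=O(T^2/t^2)$. By \eqref{moments} and Minkowski's inequality, the first two integrals have $L^{10}$ norm $O(T\lambda^{1/3}+y)=O(y)$.

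By \eqref{twomom}, $N(y)\leq1$ outside a set of measure $O(T^2/y^2)$. When $N(y)\leq1$, the last integrals contribute
\[
2(D^*-y)_+-4\kappa T\log_+(D^*/y)+2p\kappa^2T^2/y .
\]
Since $m(D^*>x)\leq p\kappa T/x$, this expression differs from $2D^*$ by $O(y)$ in $L^{10}$. Markov's inequality bounds the measure in the statement by $O(T^2/t^2+T^2/y^2+y^{10}/t^{10})$, as required.
\end{proof}

In the range $t\leq CT\lambda^{11/20}$, with $C$ fixed, we have uniformly
\begin{equation}\label{stable}
\Psi_T(t)\geq c\lambda^{-11/20}\qquad\text{and}\qquad\Psi_T\big(t+O(T\lambda^{2/5})\big)\sim\Psi_T(t).
\end{equation}
Indeed, $z=t/\sigma_T$ is at most a constant times $\lambda^{1/20}$, and it is shifted by $O(\lambda^{-1/10})$.

\begin{prop}\label{Segments}
Fix $C$ and $\Theta\in C_c(M\times M)$. Uniformly for $t\leq CT\lambda^{11/20}$, we have $m(\Delta_T>t)\sim\Psi_T(t)$ and
\[
\int_{\{\Delta_T>t\}}\Theta(v,\varphi_Tv)\,dm=\Big(\iint\Theta\,dm\,dm+o(1)\Big)\Psi_T(t).
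\]
\end{prop}

\begin{proof}
It suffices to prove $\nu(\Delta_T>t)\sim\Psi_T(t)$. Indeed, $\Theta$ is a uniform limit of linear combinations of functions $f\otimes f'$, and the case $f=f'=1$ controls the approximation error.

Put $z=t/\sigma_T$, $S=2D^*/\sigma_T$ and $\varpi=2p\kappa T/\sigma_T$, so that $\varpi\to0$. Apply Proposition~\ref{Decomp} with threshold $T\lambda^{2/5}$. The exceptional set has measure $O(\lambda^{-2/3})$, so by \eqref{stable} we are reduced to showing
\[
\nu(Y+S>z)\sim\bPhi(z)+\frac\varpi{1+|z|}.
\]
If $z$ stays bounded above, this follows from Lemma~\ref{Gauss}(2), because $S\to0$ in probability. So assume that $z\to+\infty$, and fix $\eps\in(0,1)$. We have
\begin{align*}
\{Y+S>z\}&\subset\{Y>z-\eps/z\}\cup\{S>(1-\eps)z\}\cup\{S>\eps/z,\ Y>\eps z\},\\
\{Y+S>z\}&\supset\{Y>z\}\sqcup\{S>(1+\eps)z,\ |Y|\leq\eps z\}.
\end{align*}
By Lemma~\ref{Gauss}(3),
\[
\nu(S>\eps/z,\ |Y|>\eps z)=O\big(\varpi\eps^{-5}z^{-3}\big)=o(\varpi/z).
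\]
By Lemma~\ref{Gauss}(2) and (4), $\nu(Y>z-\eps/z)\sim e^\eps\bPhi(z)$, $\nu(Y>z)\sim\bPhi(z)$ and $\nu(S>(1\pm\eps)z)\sim\varpi/((1\pm\eps)z)$. Let $\eps\to0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{From segments to closed geodesics}
For a closed geodesic $\gamma$, let $N_\gamma(x)$ be its number of excursions of width $>x$. Let $D^*(\gamma)$ be the largest width, or $D_0$ if $\gamma$ has no excursion.

Fix a Lipschitz function $\zeta:M\to[0,1]$ equal to $1$ on $T^1X^1$ and supported in $T^1X^2$, and let $\rho>0$ be small. Suppose that $|\ell(\gamma)-T|\leq3$. A \emph{$\rho$-shadow} of $\gamma$ is a vector $v$ with $\zeta(v)>0$ of the form
\begin{equation}\label{shadow}
v=u\,\su(we^{-T})\,\sn(r),\qquad u\text{ tangent to }\gamma,\quad|w|,|r|\leq2\rho .
\end{equation}
By \eqref{comm}, $d(\varphi_tu,\varphi_tv)=O(\rho)$ for $0\leq t\leq T$. We take $\rho$ small enough for this distance to be at most $1/2$. Since $h=e^6$, both $v$ and $\varphi_Tv$ are then based in the core, and so is $\varphi_tu$ for $t$ between $T$ and $\ell(\gamma)$.

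The logarithm of the height in a cusp is $1$-Lipschitz. Together with Lemmas~\ref{Compare} and~\ref{Identity}, this gives, for primitive $\gamma$ and $x\geq2D_0$,
\begin{equation}\label{transfer}
i(\gamma,\gamma)=\mu_T+\Delta_T(v)+O(T),\qquad D^*(\gamma)=e^{O(\rho)}D^*(v),\qquad N_\gamma(x)\leq N(x/2)(v).
\end{equation}

In the coordinates $g=\sa(t)\su(w)\sn(r)$, Haar measure is $c_0\,dt\,dw\,dr$ for a constant $c_0$. Take $\psi\geq0$ in $C_c((-3,3))$, and an even continuous $\beta\geq0$ of integral $1$ supported in $[-\rho,\rho]$. Define $\Pi\in C_c(G)$ and $\Theta\in C_c(M\times M)$ by
\[
\Pi(\su(w)\sa(\tau)\sn(r))=\frac{\beta(w)\psi(\tau)\beta(r)}{c_0},\qquad
\Theta(\Gamma g,\Gamma g')=\zeta(\Gamma g)\sum_{\omega\in\Gamma}\Pi(g'^{-1}\omega g).
\]
By \eqref{comm},
\begin{equation}\label{mass}
\iint\Theta\,dm\,dm=\int\zeta\,dm\int\psi(\tau)e^\tau d\tau .
\end{equation}

\begin{lemm}\label{Unfold}
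For large $T$ and every Borel function $F\geq0$ on $M$,
\[
\int F(v)\Theta(v,\varphi_Tv)\,dm=e^{-T}\sum_\gamma\int_\gamma\iint_{[-2\rho,2\rho]^2}(F\zeta)(v)\Big[\beta(w)\beta(r)\psi(\ell(\gamma)-T)+o(1)\Big]dw\,dr\,du .
\]
On the right, $v$ is given by \eqref{shadow} and $u$ runs over a primitive period of $\gamma$. The sum is over the oriented closed geodesics, primitive or not, with $\ell(\gamma)-T$ in any fixed neighborhood of $\operatorname{supp}\psi$. The bracket is non-negative, and the $o(1)$ is uniform and independent of $F$.
\end{lemm}

\begin{proof}
Suppose that $\Pi(\sa(-T)g^{-1}\omega g)\neq0$. Then
\[
g^{-1}\omega g=\su(w'e^{-T})\sa(T+\tau)\sn(r'),\qquad |w'|,|r'|\leq\rho,\quad\tau\in\operatorname{supp}\psi .
\]
This matrix has trace $e^{(T+\tau)/2}(1+O(e^{-T}))$. So $\omega$ is hyperbolic, of length $\ell=T+\tau+o(1)$. The repelling fixed point of the matrix is $-r'+o(1)$, and the inverse of its attracting fixed point is $e^{-T}(w'+o(1))$.

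Group the $\omega$ by conjugacy classes and unfold. The class of $\omega=g_0\sa(\ell)g_0^{-1}$ contributes an integral over the quotient of $G$ by the centralizer of $\omega$ in $\Gamma$. Up to a null set, this quotient is parametrized by $g=g_0\sa(t)\su(we^{-T})\sn(r)$, with $t$ in a primitive period, and $dg=c_0e^{-T}dt\,dw\,dr$.

In these coordinates the fixed points of $g^{-1}\omega g$ are $-r$ and $-r-e^T/w$. So the integrand vanishes unless $|w|,|r|\leq2\rho$. Finally,
\[
\sa(-T)g^{-1}\omega g=\sn(-re^{-T})\,\su(-w)\,\sa(\ell-T)\,\su(we^{-T})\,\sn(r),
\]
which is uniformly close to $\su(-w)\sa(\ell-T)\sn(r)$.
\end{proof}

Let $\CW_T$ be the set of primitive oriented closed geodesics with $|\ell(\gamma)-T|\leq2$.

\begin{lemm}\label{Domination}
Fix $A>0$.
\begin{enumerate}
\item For fixed $f\in C_c(M)$ and $\eps>0$, all but $O(e^TT^{-A})$ elements of $\CW_T$ satisfy $\big|\ell(\gamma)^{-1}\int_\gamma f-\int f\,dm\big|\leq\eps$.
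\item Fix a small $\rho$. Let $\CF:\CW_T\to[0,T^3]$, and let $F\geq0$ be a Borel function with $F(v)\geq\CF(\gamma)$ whenever $v$ is a $\rho$-shadow of $\gamma$. Then
\[
\sum_{\gamma\in\CW_T}\CF(\gamma)\leq Ce^T\min\Big\{\int F\,dm,\ \frac1T\int F\,dm+T^{-A}\Big\}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Apply Lemma~\ref{Unfold} with $\psi=1$ on $[-2,2]$. The function $\Theta$ is bounded, and $\zeta(v)\geq1/2$ when $u$ is based in $X^1$. So in the situation of (2),
\begin{equation}\label{dom}
\sum_{\gamma\in\CW_T}\CF(\gamma)\,\ell(\gamma\cap X^1)\leq Ce^T\int F\,dm .
\end{equation}
Since $\ell(\gamma\cap X^1)\geq1$, we get the first bound in (2).

In (1) we may assume that $f$ is Lipschitz. If $\rho$ is small and $T$ is large, the average of $f$ along $\gamma$ is within $\eps/2$ of its average along the first $T$ units of time of any $\rho$-shadow. So (1) follows from the bound just proved and from \eqref{Birk} applied to $\int_0^1f\circ\varphi_t\,dt$.

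By (1), $\ell(\gamma\cap X^1)\geq cT$ for all but $O(e^TT^{-A-3})$ elements of $\CW_T$. With \eqref{dom}, this gives the second bound in (2).
\end{proof}

\subsection{The range $t\leq L(\log L)^{11/20}$}
Fix $C$ and $\psi\geq0$ in $C_c((-2,2))$. For $t\leq CT\lambda^{11/20}$, let $\mathcal A$ be the set of $\gamma\in\CW_T$ with $i(\gamma,\gamma)>\mu_T+t$. We claim that, uniformly in $t$,
\begin{equation}\label{window}
Te^{-T}\sum_{\gamma\in\mathcal A}\psi(\ell(\gamma)-T)=\Big(\int\psi(\tau)e^\tau d\tau+o(1)\Big)\Psi_T(t).
\end{equation}

Let $F_\pm$ be the indicator of $\{\Delta_T>t\mp C_3T\}$. If $C_3$ is large, \eqref{transfer} gives $F_-(v)\leq\one_{\mathcal A}(\gamma)\leq F_+(v)$ for every shadow $v$ of $\gamma\in\CW_T$. By Lemma~\ref{Domination}(2), Proposition~\ref{Segments} and \eqref{stable},
\[
|\mathcal A|=O\big(e^T\Psi_T(t)/T\big).
\]

Now fix a small $\rho$ and apply Lemma~\ref{Unfold} to $F_\pm$. The non-primitive geodesics number $O(Te^{T/2})$, so they contribute $O(1/T)$. By Lemma~\ref{Domination}(1), so do the $\gamma$ along which the average of $\zeta$ differs from $\int\zeta\,dm$ by more than $\rho$. Note that $1/T=o(\Psi_T(t))$. For every other $\gamma$, uniformly in $w$ and $r$,
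\[
\int_\gamma\zeta(v)\,du=T\Big(\int\zeta\,dm+O(\rho)\Big).
\]
Therefore, up to an error $(O(\rho)+o(1))\Psi_T(t)$, the left side of \eqref{window} multiplied by $\int\zeta\,dm$ lies between the two integrals $\int F_\pm(v)\Theta(v,\varphi_Tv)\,dm$. By Proposition~\ref{Segments}, \eqref{stable} and \eqref{mass}, both integrals equal
\[
\Big(\int\zeta\,dm\int\psi(\tau)e^\tau d\tau+o(1)\Big)\Psi_T(t).
\]
Letting $\rho\to0$ proves \eqref{window}.

Approximate indicator functions of intervals from above and below. For $\theta\in[0,1]$, we find that the number of $\gamma\in\mathcal A$ with $\ell(\gamma)\in(T,T+\theta]$ is
\[
(e^\theta-1+o(1))\,\Psi_T(t)\,e^T/T .
\]
This is uniform in $\theta$, by monotonicity.

Finally let $t\leq L(\log L)^{11/20}$ and $T_0=\lfloor L-(\log L)^{1/4}\rfloor$. By (A) and \eqref{stable}, $\BP_L(\ell\leq T_0)=o(\Psi_L(t))$. For $T_0\leq T\leq L$ we have $\mu_L-\mu_T=O(L(\log L)^{1/4})$, so $\Psi_T(t+\mu_L-\mu_T)\sim\Psi_L(t)$. Sum over these $T$, with $\theta=\min(1,L-T)$. We find $(1+o(1))\Psi_L(t)e^L/L$ geodesics in $\CG_L$ with $i(\gamma,\gamma)>\mu_L+t$. This is Theorem~\ref{Main} in the present range.

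\subsection{The range $t\geq L(\log L)^{11/20}$}
Here $\Psi_L(t)\sim2p\kappa L/t$, and the count is governed by one excursion.

\begin{lemm}\label{Count}
We have $\sum_{\gamma\in\CG_L}N_\gamma(x)=O(e^L/x)$ for all $x\geq D_0$. If $x\to\infty$ and $x=o(e^{L/2})$, then this sum is asymptotic to $p\kappa e^L/x$.
\end{lemm}

\begin{proof}
Normalize one cusp as in (B). Consider the pairs formed by a geodesic $\gamma\in\CG_L$ and one of its excursions of width $>x$ in this cusp. They correspond bijectively to the $\Gamma_\infty$-conjugacy classes of primitive hyperbolic $\omega\in\Gamma$ of length at most $L$ whose axis has diameter $>x$. If $c>0$ is the lower left entry of $\omega$, this diameter is $\sqrt{(\tr\omega)^2-4}/c$. The entries $c$ are bounded away from $0$.

First drop primitivity. The double coset of $\omega$ splits into $\Gamma_\infty$-conjugacy classes indexed by $n\in\BZ$, with traces $\tr\omega+nc$. The conditions to be met read
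\[
\sqrt{c^2x^2+4}<|\tr\omega+nc|\leq2\cosh(L/2).
\]
Put $Q=2\sinh(L/2)/x$. There is no solution if $c\geq Q$, and there are $2x(Q/c-1)+O(1)$ solutions otherwise. By (B) and partial summation, the sum of $Q/c-1$ over the double cosets with $0<c<Q$ is $O(Q^2)$, and is asymptotic to $\kappa Q^2/2$ when $Q\to\infty$. So the total is always $O(e^L/x)$. Under the stated hypotheses it is asymptotic to $\kappa xQ^2\sim\kappa e^L/x$.

A non-primitive element is one of $O(L)$ powers of a primitive element with the same axis and of length at most $L/2$. Such elements contribute $O(Le^{L/2}/x)$, which is negligible. Now sum over the cusps.
\end{proof}

Let $L(\log L)^{11/20}\leq t\leq\eps(L)e^{L/2}$. Fix a small $\eps>0$ and take $\rho\leq\eps$. Call $\gamma\in\CG_L$ \emph{exceptional} if, with $T=\lfloor\ell(\gamma)\rfloor$, all its $\rho$-shadows satisfy $|\Delta_T-2D^*|>\eps t$. By \eqref{transfer}, a geodesic which is not exceptional satisfies, for large $L$,
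\begin{equation}\label{jump}
i(\gamma,\gamma)=\mu_{\lfloor\ell(\gamma)\rfloor}+2e^{O(\eps)}D^*(\gamma)+O(\eps t),
\end{equation}
with constants independent of $\eps$. We claim that, for $t/4\leq x\leq t$,
\begin{equation}\label{exceptional}
\#\{\gamma\in\CG_L\text{ exceptional}\}+\sum_{\gamma\in\CG_L}N_\gamma(x)(N_\gamma(x)-1)=o(e^L/t).
\end{equation}

Geodesics of bounded length contribute $O(1)$, so consider those with $\lfloor\ell(\gamma)\rfloor=T$ for a large $T\leq L$. We have $t\geq T\lambda^{11/20}$, hence $\sigma_T/t=O((T/t)^{1/11})$. Proposition~\ref{Decomp} and the bound on the twentieth moment of $Y$ give
\[
m(|\Delta_T-2D^*|>\eps t)=O\big((T/t)^{5/3}\big).
\]
By \eqref{twomom}, the integral of $N(x/2)(N(x/2)-1)$ obeys the same bound. Apply Lemma~\ref{Domination}(2), using its first bound if $t\geq T^4$ and its second bound otherwise. In both cases the geodesics under consideration contribute $O(e^T\lambda^{-1/3}/t)$. Summing over $T$ proves \eqref{exceptional}.

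Lemma~\ref{Count} and \eqref{exceptional} show that
\[
\#\{\gamma\in\CG_L:D^*(\gamma)>x\}\sim p\kappa e^L/x\qquad\text{for }t/4\leq x\leq t .
\]
Let $\gamma\in\CG_L$ be non-exceptional. If $i(\gamma,\gamma)>\mu_L+t$, then \eqref{jump} gives $D^*(\gamma)>(1-C\eps)t/2$. Conversely, fix $S>0$. If $D^*(\gamma)>(1+C\eps)t/2$ and $\ell(\gamma)>L-S$, then $i(\gamma,\gamma)>\mu_L+t$ for large $L$, because $\mu_L-\mu_{\lfloor\ell(\gamma)\rfloor}=o(t)$. By Lemma~\ref{Count}, the condition on the length removes only $O(e^{L-S}/t)$ geodesics.

Letting $\eps\to0$ and $S\to\infty$, we find $(1+o(1))2p\kappa e^L/t$ geodesics in $\CG_L$ with $i(\gamma,\gamma)>\mu_L+t$. With (A), this completes the proof of Theorem~\ref{Main}. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
Part (1) is the case $t=z\sigma_L$ of the theorem.

For (2), we have $\ell(\gamma)\geq L-\sqrt L$ outside a set of probability $O(e^{-\sqrt L})$. The theorem with $t\sim\eps L^2$ then gives
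\begin{equation}\label{upper}
\BP_L\big(i(\gamma,\gamma)>(\kappa+\eps)\ell(\gamma)^2\big)\sim\frac{2p\kappa}{\eps L}.
\end{equation}
Now apply \eqref{jump} and \eqref{exceptional} with $t=L^2$, and with a small multiple of $\eps$ in place of $\eps$. They show that $i(\gamma,\gamma)<(\kappa-\eps)\ell(\gamma)^2$ has probability $o(1/L)$.

For (3), let $D_1,\dots,D_k$ be the widths of the excursions of $\gamma\in\CG_L$. Then $k\leq L$ and $\sum2\log(D_a/D_0)\leq L$. Hence $\sum(\sqrt{D_a/D_0}-1)\leq e^{L/4}$, and Lemma~\ref{Cross} gives
\begin{equation}\label{maxint}
i(\gamma,\gamma)\leq O(L^2)+2\Big(\sum\sqrt{D_a}\Big)^2=O(e^{L/2}).
\end{equation}
The average of $(i(\gamma,\gamma)-\mu_L)_+$ is $\int_0^\infty\BP_L(i(\gamma,\gamma)>\mu_L+t)\,dt$. By the theorem, the range $t\leq e^{L/2}/\log L$ contributes $(1+o(1))p\kappa L^2$. By monotonicity and \eqref{maxint}, the rest contributes $O(L\log L)$. The negative part of $i(\gamma,\gamma)-\mu_L$ is at most $\mu_L$, and it is $o(L^2)$ in probability by (1). So its average is $o(L^2)$. Since $\mu_L\sim\kappa L^2$, the result follows.
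\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor2}]
Sum Lemma~\ref{Domination}(1) over $T$. For $f\in C_c(M)$ and $\eps>0$, the average of $f$ along $\gamma_n$ differs from $\int f\,dm$ by more than $\eps$ with probability $O(L_n^{-A})$. Apply the Borel--Cantelli lemma to a countable dense family of functions $f$. This shows that $(\gamma_n)$ is almost surely a sequence of random geodesics.

Part (1) follows from Corollary~\ref{Cor1}(2) and the same lemma. For (2), let $0<a<b$ be rational. By \eqref{upper}, the independent events
\[
\kappa+a<\frac{i(\gamma_n,\gamma_n)}{\ell(\gamma_n)^2}\leq\kappa+b
\]
have probabilities asymptotic to $2p\kappa(a^{-1}-b^{-1})/L_n$. These have infinite sum, so almost surely infinitely many of the events occur.
\end{proof}

\end{document}
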